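\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\begin{document}

\title{The open triangle by Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Kozma's theorem that, for percolation on a
transitive graph, the open triangle condition follows from the triangle condition.
\end{abstract}
\maketitle

\section{Introduction}

Consider percolation with parameter $p\in[0,1]$ on a connected vertex-transitive
graph $G$, which we identify with its set of vertices. Write $d$ for the graph
distance and $B(v,r)=\{x:d(v,x)\le r\}$. Let
$\tau(x,y)=\mathbb{P}(x\leftrightarrow y)$ be the probability that $x$ and $y$ lie
in the same open cluster, so that $\tau(x,x)=1$, and put
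\[
Q(v,w)=\sum_{x,y\in G}\tau(v,x)\tau(x,y)\tau(y,w).
\]
The \emph{triangle condition} is the requirement that $Q(v,v)<\infty$ for one, and
hence every, vertex $v$. Aizenman \& Newman \cite{AN84} introduced it as a criterion
for mean-field critical behavior, and Hara \& Slade \cite{HS90} verified it at the
critical point of $\mathbb{Z}^{d}$ for large $d$. For background on percolation see
\cite{G99}.

The classical derivations of critical exponents need the diagram to be small, and
not merely finite. They therefore pull its two ends apart and use the \emph{open
triangle condition},
\[
\lim_{R\to\infty}\;\sup_{w\notin B(v,R)}Q(v,w)=0.
\]
Barsky \& Aizenman \cite[lemma 2.1]{BA91} deduced this from the triangle condition
on $\mathbb{Z}^{d}$ by Fourier analysis. The general statement is due to Kozma
\cite{K11}.

\begin{thm*}
For every vertex-transitive graph $G$ and every $p\in[0,1]$, the triangle condition
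at $p$ implies the open triangle condition at $p$.
\end{thm*}

The proof in \cite{K11} is the only one we know of in this generality, and it is the
one that later work refers to, see e.g.\ \cite{H22}. It decomposes $\tau$ by cluster
size into a series of bounded positive operators on $l^{2}(G)$, takes their square
roots by the spectral theorem, commutes the roots with the automorphisms of $G$, and
applies an almost-orthogonality lemma term by term. The proof below involves no
operators and no decomposition by cluster size. Its one tool is the Cauchy--Schwarz
inequality. It gives an explicit bound on the open triangle in terms of the tail of
the closed one, and it is not affected by the presence of infinite clusters (see the
closing remark).

Two ideas are borrowed. That $\tau$ is positive definite, being an expected sum of
squares over clusters, is the observation of Aizenman \& Newman
\cite[lemma 3.3]{AN84}, and both earlier proofs rest on it. Cutting a function into
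a near part and a small far part is the device of the lemma in \cite{K11}. The
simplification comes from the choice of what to cut and how to measure it.

\section{The proof}

Here is the plan. Square roots enter \cite{K11} in order to express $Q(v,w)$ through
the inner product of $l^{2}(G)$. But $Q(v,w)$ is already an inner product, that of
$\tau(v,\cdot)$ with $\tau(w,\cdot)$ in the form whose matrix is $\tau$. We cut these
two functions directly. In this form the squared norm of a far part is a tail of the
triangle sum. The two near parts are not exactly orthogonal, but their product is a
sum of a fixed number of small terms.

\begin{defn*}
For $f,g:G\to[0,\infty)$ let
\[
[f,g]=\sum_{x,y\in G}f(x)\tau(x,y)g(y)\in[0,\infty].
\]
\end{defn*}

\begin{lem*}
If $[f,f]$ and $[g,g]$ are finite, then $[f,g]\le\sqrt{[f,f]\,[g,g]}$.
\end{lem*}

\begin{proof}
Write $f(C)=\sum_{x\in C}f(x)$ for a set of vertices $C$. All terms being
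nonnegative, we may exchange sum and expectation and group the pairs
$x\leftrightarrow y$ by their cluster. With the convention $0\cdot\infty=0$, this gives
\[
[f,g]=\mathbb{E}\sum_{x,y}f(x)g(y)\mathbf{1}_{\{x\leftrightarrow y\}}
=\mathbb{E}\sum_{C}f(C)g(C),
\]
where $C$ runs over all clusters, finite or infinite. The same formula holds for
$[f,f]$ and $[g,g]$. Now apply Cauchy--Schwarz to the sum over $C$ and then to the
expectation.
\end{proof}

\begin{proof}[Proof of the theorem]
The case $p=0$ is trivial, so let $p>0$. Then balls are finite, since for every
neighbor $u$ of $v$ the term $x=y=u$ contributes at least $p^{2}$ to $Q(v,v)$.

Let $\tau_{v}=\tau(v,\cdot)$, so that $Q(v,w)=[\tau_{v},\tau_{w}]$, and let
$\tau_{v}^{r}=\tau_{v}\cdot\mathbf{1}_{G\setminus B(v,r)}$. Put
\[
T=[\tau_{v},\tau_{v}],\qquad
t(r)=[\tau_{v}^{r},\tau_{v}^{r}]
=\sum_{x,y\notin B(v,r)}\tau(v,x)\tau(x,y)\tau(y,v).
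\]
By transitivity neither depends on $v$. The triangle condition says that $T<\infty$,
so $t(r)\to0$ as $r\to\infty$, being a tail of a convergent sum. Also,
\begin{equation}
\tau(x,y)^{2}\le t(s)\qquad\text{whenever }d(x,y)>s,\label{eq:term}
\end{equation}
because $\tau(x,y)\tau(y,y)\tau(y,x)$ is then one of the terms of
$[\tau_{x}^{s},\tau_{x}^{s}]$.

Let $r,s\ge0$ and suppose that $d(v,w)>2r+s$. Every pair $(x,y)$ in the sum defining
$Q(v,w)$ has $x\notin B(v,r)$, or $y\notin B(w,r)$, or belongs to
$B(v,r)\times B(w,r)$. Using $\tau\le1$ in the last case, we get
\[
Q(v,w)\le[\tau_{v}^{r},\tau_{w}]+[\tau_{v},\tau_{w}^{r}]
+\sum_{x\in B(v,r)}\;\sum_{y\in B(w,r)}\tau(x,y).
\]
By the lemma, each of the two brackets is at most $\sqrt{T\,t(r)}$. Every pair in the
double sum has $d(x,y)>s$, so (\ref{eq:term}) applies to it. Hence
\begin{equation}
Q(v,w)\le2\sqrt{T\,t(r)}+|B(v,r)|^{2}\sqrt{t(s)}
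\qquad\text{for all }w\notin B(v,2r+s).\label{eq:main}
\end{equation}
Given $\epsilon>0$, choose $r$ to make the first term of (\ref{eq:main}) less than
$\epsilon/2$, and then $s$ to do the same for the second. Then $Q(v,w)<\epsilon$ for
all $w\notin B(v,2r+s)$.
\end{proof}

\noindent\emph{Closing remark.} The proof in the arXiv version of \cite{K11} starts
from the identity
\[
\tau(x,y)=\sum_{n=1}^{\infty}\mathbb{P}(x\leftrightarrow y,\,|\mathcal{C}(x)|=n),
\]
where $\mathcal{C}(x)$ is the cluster of $x$. This holds only if all clusters are
almost surely finite, which the triangle condition does not guarantee. Indeed, on the
$3$-regular tree, let $m$ be the vertex common to the three geodesics between $v$,
$x$ and $y$. Then
\[
\tau(v,x)\tau(x,y)\tau(y,v)=p^{2d(v,m)}p^{2d(m,x)}p^{2d(m,y)},
\]
so $T\le\big(\sum_{x}p^{2d(v,x)}\big)^{3}$. This is finite for all $p<1/\sqrt{2}$,
while infinite clusters exist for all $p>1/2$. The theorem is in fact applied above
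the critical point, for instance in \cite[appendix B]{LRS26}, and the proof given here
covers that range with no extra step. Once balls are known to be finite it does not
use independence either, so (\ref{eq:main}) holds for every automorphism-invariant
bond or site percolation with $T<\infty$ on a connected, locally finite, transitive
graph (a closed site counting as a cluster by itself).

\end{document}
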